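\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Pp{\mathbb{P}}
\newcommand\EE{\mathbf{E}}
\newcommand\PP{\mathbf{P}}
\newcommand\F{\mathcal{F}}
\newcommand\Lc{\mathcal{L}}
\newcommand\e{\mathrm{e}}
\newcommand\Lb{\overline{L}}
\newcommand\Hb{\overline{H}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Quenched large deviations and homogenization\\ for kinetic diffusions in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a particle with inertia in a stationary ergodic random medium. The noise acts only on the velocity, so the associated Hamilton--Jacobi--Bellman equation is not coercive in the spatial gradient and lies outside the existing theory of stochastic homogenization. We first establish a quenched large deviations principle for the position, in any dimension, under a Lyapunov condition. No mixing is required, the potential may be unbounded, and the friction, temperature and forcing may be random in space and time. Next, we prove a homogenization theorem for general kinetic control problems, which identifies the rate function as the growth rate of a stochastic optimal transport cost. Finally, for Langevin dynamics, we obtain a Gallavotti--Cohen symmetry, a Gaussian lower bound, and the convergence of the rate function in the small mass limit.
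\end{abstract}

\section{Introduction}

A heavy particle in a disordered material, a droplet in a random flow and a self-propelled swimmer are all modelled by diffusions whose noise acts on the velocity. The basic example is the Langevin equation in a random potential $V$,
\begin{equation}\label{eq:intro}
dq_t=p_t\,dt,\qquad dp_t=\big(F-\nabla V(q_t,\omega)-\gamma p_t\big)dt+\sqrt{2\gamma}\,dW_t .
\end{equation}
Given the medium $\omega$, one wants the probability that the particle travels with mean velocity $v$ for a long time. The expected answer is a quenched large deviations principle (LDP): for almost every $\omega$,
\begin{equation}\label{eq:asymp}
\Pp^\omega\big(q_t/t\approx v\big)\asymp \e^{-tI(v)},
\end{equation}
where the rate function $I$ does not depend on $\omega$.

Without inertia, this problem is well understood. Sznitman~\cite{Sz} solved it for Brownian motion in a Poissonian potential, and Zerner~\cite{Ze} and Varadhan~\cite{Va} for random walks. For elliptic diffusions it amounts to homogenizing a viscous Hamilton--Jacobi equation, which was done by Kosygina, Rezakhanlou and Varadhan~\cite{KRV} and by Lions and Souganidis~\cite{LS}. Later works cover time-dependent media~\cite{KV,JST}, unbounded media~\cite{AS,AT,BL} and nonlocal operators~\cite{JZ}. These results need a Hamiltonian that grows superlinearly in the spatial gradient. For large deviations this is an ellipticity condition; for instance,~\cite{AT} requires negative moments of the smallest eigenvalue of the diffusion matrix. The non-coercive random problems treated in~\cite{CS,DDMM,DSZ} are of first order and have a different structure.

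Much less is known with inertia. Central limit theorems go back to Papanicolaou and Varadhan~\cite{PV}. Large deviations are available for confined particles~\cite{Wu,FS}, where Feynman--Kac operators are compact, and in small mass and small noise regimes~\cite{NY}. Control problems on the acceleration have been studied in periodic media~\cite{CM} and from the viewpoint of regularity~\cite{GM}. To our knowledge, the validity of~\eqref{eq:asymp} for~\eqref{eq:intro} in a stationary ergodic medium has remained open, even for a smooth bounded force. There are three obstacles. The diffusion matrix has rank $d$ in dimension $2d$. The Hamiltonian is linear in the spatial gradient, so the usual Lipschitz and H\"older estimates do not apply. Finally, the velocity is unbounded and the medium is not stationary in that variable.

\paragraph{Main results.}
We prove~\eqref{eq:asymp} for diffusions
\begin{equation}\label{eq:SDE}
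dq_t=p_t\,dt,\qquad dp_t=f(t,q_t,p_t,\omega)\,dt+\sigma(t,q_t,p_t,\omega)\,dW_t
\end{equation}
whose coefficients are stationary and ergodic in $(t,q)$ and satisfy a Lyapunov condition in the velocity (Theorem~\ref{th:LDP}). For~\eqref{eq:intro} it suffices that $V$ be sublinear and that the local supremum of $|\nabla V|$ have a moment of order larger than $2d$. This includes Gaussian and Poissonian potentials.

The LDP follows from the almost sure homogenization of a stochastic control problem on the acceleration (Theorem~\ref{th:hom}). There the cost is only measurable, it has any polynomial growth of order $k>1$, and the noise may degenerate further or vanish. The effective Lagrangian is
\[
\Lb(v)=\inf_{t\geq2}\frac1t\,\EE\, S\big((0,0),(t,tv)\big),
\]
where $S$ is the least cost of steering one reference law on phase space exactly onto another. Such costs are classical in stochastic optimal transport~\cite{MT}. They suit our problem because they are exactly subadditive, and because they can be bounded by explicit couplings, with no regularity theory.

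We use several known ideas. Coupling kinetic diffusions by a polynomial control appears in~\cite{GW}. Base points are moved by combining Egorov's theorem with the ergodic theorem, as in~\cite{AS,JST}. Unbounded coefficients are handled by a Morrey-type average, as in~\cite{AT}. The cost to a distant target serves as an approximate corrector, in the spirit of~\cite{AS}.

For~\eqref{eq:intro} we also show that
\[
I(-v)=I(v)+F\cdot v,\qquad I(v)\geq\frac\gamma4|v|^2-\frac12F\cdot v .
\]
For bounded Lipschitz forces, we show that the long time and small mass limits commute.

\paragraph{Organization of the work.}
Section~\ref{sec:LDP} states the LDP and Section~\ref{sec:hom} the homogenization theorem. Section~\ref{sec:app} treats examples, and Section~\ref{sec:concl} lists some remaining questions. The proofs are in Section~\ref{sec:proofs}. The classical results they use are stated in Appendix~\ref{sec:tools}.

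\section{Large deviations principle}\label{sec:LDP}

\subsection{Setting}

The medium is a standard Borel probability space $(\Omega,\PP)$ with a jointly measurable, measure preserving, ergodic action $(\tau_\zeta)_{\zeta\in\R^{1+d}}$. It is \emph{static} if $\tau_{(t,0)}$ is the identity for all $t$. We set $D=d$ in the static case and $D=d+1$ otherwise. All random fields are Borel. A field $G$ is \emph{stationary} if
\[
G(t+s,q+x,\cdot\,,\omega)=G(t,q,\cdot\,,\tau_{(s,x)}\omega).
\]
We usually omit $\omega$. The symbols $\PP,\EE$ refer to the medium, and $\Pp,\E$ to the noise in a fixed medium. Positive constants $c,C$ do not depend on $\omega$, whereas $C_\omega$ may. Both can change from line to line.

Unbounded coefficients are controlled by an \emph{envelope}. This is a stationary field $K(t,q)\geq1$ such that, for some $\alpha>D$,
\begin{equation}\label{eq:K}
\EE\,K(0,0)^\alpha<\infty,\qquad K(t,q)\leq(1+|q-q'|)\,K(t,q').
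\end{equation}
We put $\beta=1-D/\alpha\in(0,1)$.

\begin{remark}\label{rem:K}
Let $K_0\geq0$ be stationary and continuous in $q$, with $\EE\sup_{|q|\leq1}K_0(0,q)^\alpha<\infty$. Then $K(t,q)=1+\sup_wK_0(t,q+w)/(1+|w|)$ is an envelope above $K_0$. Its moment is finite because $\sum_{j\in\mathbb Z^d}(1+|j|)^{-\alpha}<\infty$.
\end{remark}

A \emph{weight of order $k>1$} is a random function $\Phi=V(q)+\varphi(t,q,p)$ with the following properties. The function $V$ is $C^1$, and $V(q)=o(|q|)$ at infinity almost surely. The function $\varphi$ is $C^1$, has continuous second derivatives in $p$, and satisfies
\[
0\leq\varphi\leq C(1+|p|^k),\qquad|\nabla_p\varphi|\leq C(1+|p|^{k-1}).
\]
We write $Z=(q,p)$ and $\Sigma=\sigma\sigma^T/2$. The generator of~\eqref{eq:SDE} is $\Lc=p\cdot\nabla_q+f\cdot\nabla_p+\Sigma:\nabla_p^2$.

\subsection{Statement of the main result}

Our first assumption is in force throughout the paper.

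\begin{assumption}[Noise]\label{as:noise}
The $d\times d$ matrix field $\sigma$ is stationary. It is bounded and Lipschitz in $(q,p)$, uniformly in $(t,\omega)$.
\end{assumption}

The second one expresses that the velocity is dissipated.

\begin{assumption}[Lyapunov condition]\label{as:lyap}
The matrix $\sigma$ has a uniformly bounded inverse. The field $f$ is stationary and locally bounded, with $|f|^2\leq C|p|^2+K$ for an envelope $K$. There is a weight $\Phi$ of order $2$ such that $\nabla_p\Phi$ and
\[
\Psi=-\e^{-\Phi}(\partial_t+\Lc)\e^{\Phi}
\]
are stationary, and $c|p|^2-C\leq\Psi\leq C|p|^2+K$.
\end{assumption}

Growth conditions on $\Psi$ are the usual hypothesis for large deviations of confined diffusions; see~\cite{Wu} and the Witten--Lyapunov condition of~\cite{FS}. Here $\Psi$ grows in the velocity only.

\begin{theorem}\label{th:LDP}
Under Assumptions~\ref{as:noise} and~\ref{as:lyap}, there is a deterministic convex function $I:\R^d\to[0,\infty)$, with $c|v|^2-C\leq I(v)\leq C(1+|v|^2)$, such that the following holds for almost every $\omega$. For every $z\in\R^{2d}$, equation~\eqref{eq:SDE} has a global weak solution from $z$, which is unique in law, and for every Borel set $A\subset\R^d$,
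\[
-\inf_{\mathring A}I\leq\liminf_{t\to\infty}\frac1t\log\Pp_z\Big(\frac{q_t}t\in A\Big)\leq\limsup_{t\to\infty}\frac1t\log\Pp_z\Big(\frac{q_t}t\in A\Big)\leq-\inf_{\bar A}I .
\]
\end{theorem}

Some dissipation is necessary. If $f=0$ and $\sigma=\mathrm{Id}$, then $q_t$ is Gaussian with variance $t^3/3$, and $q_t/t$ is not even tight.

\section{Homogenization and representation of the rate function}\label{sec:hom}

\subsection{Control of the acceleration}

Fix $k>1$ and a medium $\omega$. A \emph{controlled process} on $[s,t]$ consists of a filtered probability space, a Brownian motion $W$, a progressively measurable control $a$ and a continuous adapted process $Z=(q,p)$ such that
\[
dq_r=p_r\,dr,\qquad dp_r=a_r\,dr+\sigma(r,Z_r)\,dW_r,\qquad \E|Z_s|^k+\E\int_s^t|a_r|^kdr<\infty .
\]
Then $\E\sup_r|Z_r|^k<\infty$. Set $\mathcal A^a=\partial_t+p\cdot\nabla_q+a\cdot\nabla_p+\Sigma:\nabla_p^2$, and let $L(t,q,p,a,\omega)$ be a running cost.

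\begin{assumption}[Growth of the cost]\label{as:cost}
There are a weight $\Phi$ of order $k$ and an envelope $K$ such that $L_\Phi=L-\mathcal A^a\Phi$ is stationary and
\begin{equation}\label{eq:growth}
\max\big\{c|p|^k-C,\ c|a|^k-K\big\}\leq L_\Phi\leq C(|p|^k+|a|^k)+K .
\end{equation}
\end{assumption}

For $T\in\R$, a bounded Lipschitz function $g$ and $t<T$, consider the value function
\[
u^\varepsilon(t,x,p)=\inf\E\Big[\varepsilon\int_{t/\varepsilon}^{T/\varepsilon}L(r,Z_r,a_r)\,dr+g(\varepsilon q_{T/\varepsilon})\Big].
\]
The infimum runs over controlled processes with $Z_{t/\varepsilon}=(x/\varepsilon,p)$. With $H(t,q,p,\xi)=\sup_a\{a\cdot\xi-L\}$, the corresponding Hamilton--Jacobi--Bellman equation is
\[
\partial_tu+p\cdot\nabla_xu+\frac1\varepsilon\Sigma\Big(\frac t\varepsilon,\frac x\varepsilon,p\Big):\nabla_p^2u=H\Big(\frac t\varepsilon,\frac x\varepsilon,p,-\frac{\nabla_pu}\varepsilon\Big),\qquad u(T,x,p)=g(x).
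\]
Since $L$ is only measurable, we work with the value function itself and use no well-posedness result for this equation.

\subsection{A transport formula for the effective Lagrangian}

For a controlled process, write
\[
J[s,t]=\E\int_s^tL_\Phi(r,Z_r,a_r)\,dr .
\]
For $\zeta=(t,y)$, let $\nu_\zeta$ be the law at time $t$ of the process with $a=0$ started from $(y,0)$ at time $t-1$. This law has mean $(y,0)$, and its centred moments are bounded uniformly in $\zeta$ and $\omega$. If $\zeta=(s,x)$ and $\zeta'=(t,y)$ with $t-s\geq2$, define
\[
S(\zeta,\zeta')=\inf\big\{J[s,t]\ :\ Z_s\sim\nu_\zeta,\ Z_t\sim\nu_{\zeta'}\big\}.
\]

\begin{theorem}\label{th:hom}
Under Assumptions~\ref{as:noise} and~\ref{as:cost}, the function
\[
\Lb(v)=\inf_{t\geq2}\frac1t\,\EE\,S\big(0,(t,tv)\big)
\]
is convex and satisfies $c|v|^k-C\leq\Lb(v)\leq C(1+|v|^k)$. Almost surely, for all $T$ and $g$,
\[
u^\varepsilon(t,x,p)\xrightarrow[\varepsilon\to0]{}\bar u(t,x)=\min_{y\in\R^d}\Big\{g(y)+(T-t)\Lb\Big(\frac{y-x}{T-t}\Big)\Big\}
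\]
locally uniformly on $(-\infty,T)\times\R^d\times\R^d$. Moreover, locally uniformly in $(t,x)$,
\begin{equation}\label{eq:unifp}
\liminf_{\varepsilon\to0}\ \inf_{p\in\R^d}\big\{u^\varepsilon(t,x,p)+\varepsilon\varphi(t/\varepsilon,x/\varepsilon,p)\big\}\geq\bar u(t,x).
\end{equation}
\end{theorem}

The limit is the Hopf--Lax solution of $\partial_t\bar u=\Hb(-\nabla\bar u)$, where $\Hb(\lambda)=\sup_v\{\lambda\cdot v-\Lb(v)\}$. In Theorem~\ref{th:LDP}, $I$ is the function $\Lb$ associated with $L=\frac12|\sigma^{-1}(a-f)|^2$.

\section{Applications}\label{sec:app}

\subsection{Langevin dynamics in a random potential}

We take
\begin{equation}\label{eq:langevin}
f=-\nabla V(q)+b(t,q)-\Gamma(t,q)p .
\end{equation}
The matrix $\Gamma$ need not be symmetric, so it can include a magnetic field.

\begin{proposition}\label{pr:langevin}
Let $\sigma$ satisfy Assumption~\ref{as:noise} and have a bounded inverse. Let $b$ and $\Gamma$ be bounded and stationary, with $p\cdot\Gamma p\geq\gamma|p|^2$ for some $\gamma>0$. Let $V$ be $C^1$ and almost surely sublinear, with $\nabla V$ stationary and
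\[
\EE\sup_{|q|\leq1}|\nabla V(q)|^{2\alpha}<\infty\quad\text{for some }\alpha>D .
\]
Then Theorem~\ref{th:LDP} applies to~\eqref{eq:langevin}.
\end{proposition}

\begin{proof}
Remark~\ref{rem:K} gives an envelope above a multiple of $1+|\nabla V|^2$. For $\Phi=\theta(V+|p|^2/2)$,
\[
\Psi=\theta\big(p\cdot\Gamma p-p\cdot b-\operatorname{Tr}\Sigma\big)-\tfrac12\theta^2|\sigma^Tp|^2 .
\]
Assumption~\ref{as:lyap} therefore holds when $0<\theta<2\gamma/\sup\|\sigma\|^2$.
\end{proof}

The conditions on $V$ hold for stationary ergodic Gaussian fields with $C^1$ paths, and for Poissonian sums of a compactly supported $C^1$ function. In both cases $\sup_{|q|\leq1}(|V|+|\nabla V|)$ has all moments, and sublinearity follows from the Borel--Cantelli lemma.

When the noise and the friction are in balance, we can say more about the rate function. The first identity below is a quenched form of the Gallavotti--Cohen symmetry of~\cite{Ku,LSp}.

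\begin{proposition}\label{pr:GC}
Consider~\eqref{eq:intro} with a constant force $F$ and a $C^2$ potential $V$ as in Proposition~\ref{pr:langevin}. Then, for all $v\in\R^d$,
\[
I(-v)=I(v)+F\cdot v,\qquad I(v)\geq\frac\gamma4|v|^2-\frac12F\cdot v .
\]
\end{proposition}

For $F=0$, the function $I$ thus vanishes only at the origin, and it dominates the rate function $\gamma|v|^2/4$ of the free particle.

\subsection{Small mass limit}

Let $b(t,q)$ be stationary, uniformly bounded and uniformly Lipschitz in $q$. Let $I_m$ be the rate function of
\begin{equation}\label{eq:mass}
dq_t=p_t\,dt,\qquad m\,dp_t=\big(b(t,q_t)-p_t\big)dt+\sqrt2\,dW_t .
\end{equation}
The overdamped dynamics is $dx_t=b(t,x_t)\,dt+\sqrt2\,dW_t$, with $x_0=0$.

\begin{proposition}\label{pr:mass}
The limit $\Lambda_0(\lambda)=\lim_{t\to\infty}t^{-1}\log\E\,\e^{\lambda\cdot x_t}$ exists almost surely and is deterministic. Its Legendre transform $I_0$ satisfies, for all small $m$ and all $v\in\R^d$,
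\[
|I_m(v)-I_0(v)|\leq C\sqrt m\,(1+|v|^2).
\]
\end{proposition}

The function $I_0$ is the overdamped rate function studied in~\cite{KRV,KV}. What is new here is the comparison with $I_m$.

\subsection{Active particles}

Let $b(q)$ be a stationary $C^1$ vector field with $b$ and $\nabla b$ uniformly bounded. An active Ornstein--Uhlenbeck particle solves
\[
dq_t=\big(b(q_t)+\eta_t\big)dt,\qquad d\eta_t=-\gamma\eta_t\,dt+\sqrt2\,dW_t .
\]
In the variables $q$ and $p=b(q)+\eta$, this is~\eqref{eq:SDE} with $f=(p\cdot\nabla)b-\gamma(p-b)$. The weight $\Phi=\theta|p-b|^2/2$ gives $\Psi=\theta(\gamma-\theta)|p-b|^2-\theta d$. Choosing $0<\theta<\gamma$, we see that Theorem~\ref{th:LDP} applies.

\section{Conclusion and perspectives}\label{sec:concl}

We have extended quenched large deviations and the stochastic homogenization of convex Hamilton--Jacobi--Bellman equations to kinetic diffusions. The argument rests on exact controllability and on a Lyapunov condition in the velocity.

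Several questions remain. We do not claim that the moment condition of Proposition~\ref{pr:langevin} is optimal, since inertia should help the particle cross regions of strong force. That proposition also excludes unbounded forces which are not gradients, such as Gaussian velocity fields. For $F\neq0$ we do not determine the zero set of $I$, so we obtain no law of large numbers. Finally, it would be natural to treat generalized Langevin equations, where the noise reaches the position through a longer chain of variables.

\section{Proofs}\label{sec:proofs}

Until Section~\ref{sec:pfLDP} we work under Assumptions~\ref{as:noise} and~\ref{as:cost}. Adding a constant to $L$ changes $u^\varepsilon$ and $\bar u$ by the same amount. After multiplying $K$ by a constant, we may therefore assume that
\begin{equation}\label{eq:norm}
c|p|^k\leq L_\Phi,\qquad c|a|^k\leq L_\Phi+K,\qquad L_\Phi\leq C(|p|^k+|a|^k)+K .
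\end{equation}

Two operations preserve the class of controlled processes. First, a process can be conditioned on an event of $\F_r$ of positive probability and restricted to times after $r$. Second, two processes can be concatenated when the final law of the first is the initial law of the second. For this, disintegrate the second with respect to its initial point. Concatenation and stationarity give
\begin{equation}\label{eq:sub}
S(\zeta,\zeta'')\leq S(\zeta,\zeta')+S(\zeta',\zeta''),\qquad S(\zeta+\eta,\zeta'+\eta;\omega)=S(\zeta,\zeta';\tau_\eta\omega).
\end{equation}
The measurability of $S$ in $\omega$ follows from (A3) in Appendix~\ref{sec:tools}.

\subsection{Estimates on the transport cost}

We first bound the envelope along a pencil of curves. Let $\xi$ be uniformly distributed in the unit ball of $\R^d$.

\begin{lemma}\label{lem:K}
There is an integrable random variable $M\geq1$ such that the following holds almost surely. Let $R\geq1$ and $[s,t]\subset[-R,R]$ with $t-s\geq1$, and put $\varrho(r)=1+\min(r-s,t-r)$. Let $y_r\in\R^d$ and $h_r\geq0$ be continuous functions on $[s,t]$ with $|y_r|+h_r\leq R$ and $1+h_r\geq\varrho(r)/4$. Then
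\begin{equation}\label{eq:pencil}
\int_s^t\E\,K(r,y_r+h_r\xi)\,dr\leq M(t-s)^\beta R^{1-\beta}.
\end{equation}
In particular, for every $r$ and every continuous path $q$,
\begin{equation}\label{eq:unit}
\int_r^{r+1}K(u,q_u)\,du\leq M\Big(1+|r|+\sup_{[r,r+1]}|q|\Big)^{1-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N_R(r)$ be the $L^\alpha$ norm of $K(r,\cdot)$ on the ball of radius $R+1$. Then
\[
\E\,K(r,y_r+h_r\xi)\leq C(1+h_r)^{-d/\alpha}N_R(r).
\]
For $h_r\geq1$ this is H\"older's inequality. For $h_r<1$, we first use~\eqref{eq:K} to compare with the average of $K(r,\cdot)$ over the unit ball centred at $y_r$.

Set $M_0=\sup_{R\geq1}R^{-d}N_R^\alpha$ in the static case, and $M_0=\sup_{R\geq1}R^{-d-1}\int_{-R}^RN_R(r)^\alpha dr$ otherwise. By (A2), $\PP(M_0>x)\leq C/x$, so $M_0^{1/\alpha}$ is integrable. In the static case,
\[
\int_s^t\varrho^{-d/\alpha}N_R\,dr\leq CM_0^{1/\alpha}(t-s)^{1-d/\alpha}R^{d/\alpha}.
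\]
In the other case $d/(\alpha-1)<1$, and H\"older's inequality in time bounds the same integral by
\[
\Big(\int_s^t\varrho^{-d/(\alpha-1)}dr\Big)^{1-1/\alpha}M_0^{1/\alpha}R^{(d+1)/\alpha}\leq CM_0^{1/\alpha}(t-s)^\beta R^{1-\beta}.
\]
This proves~\eqref{eq:pencil} with $M=C(1+M_0^{1/\alpha})$. Taking $h=0$ gives~\eqref{eq:unit}.
\end{proof}

By~\eqref{eq:unit}, every controlled process has finite cost. The next lemma takes the place of a Harnack inequality.

\begin{lemma}\label{lem:couple}
Let $Z$ be a controlled process on $[r,r+1]$ with control $a$, and let $Z'_r\in L^k$ be $\F_r$-measurable. There is a controlled process $Z'$ from $Z'_r$, with the same Brownian motion and a control $a'$, such that $Z'_{r+1}=Z_{r+1}$ and, for every $m\geq1$,
\[
\E\Big[\sup_{[r,r+1]}\big(|Z'-Z|+|a'-a|\big)^m\,\Big|\,\F_r\Big]\leq C_m|Z'_r-Z_r|^m .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality we may take $m\geq2$. Let $\|\cdot\|$ be the $L^m$ norm conditionally on $\F_r$. Put $r_j=r+1-2^{-j}$, $\delta_j=2^{-j-1}$ and $e=(e^q,e^p)=Z'-Z$.

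Suppose that $Z'$ is constructed up to time $r_j$, and set $N_j=|e^q_{r_j}|/\delta_j+|e^p_{r_j}|$. Let $\psi$ be the cubic polynomial such that $(\psi,\dot\psi)$ equals $e_{r_j}$ at time $r_j$ and vanishes at time $r_{j+1}$. By scaling, on $[r_j,r_{j+1}]$,
\[
|\psi|/\delta_j+|\dot\psi|+\delta_j|\ddot\psi|\leq CN_j .
\]
On this interval take $a'=a+\ddot\psi$. This defines $Z'$ because $\sigma$ is Lipschitz. We have
\[
e^p_u=\dot\psi_u+\mathcal M_u,\qquad e^q_u=\psi_u+\int_{r_j}^u\mathcal M_{u'}\,du',\qquad\mathcal M_u=\int_{r_j}^u\big(\sigma(\cdot,Z')-\sigma(\cdot,Z)\big)dW .
\]
Let $\mathcal M^*$ be the running supremum of $|\mathcal M|$. Then $|e_u|\leq CN_j+2\mathcal M^*_u$, and the Burkholder--Davis--Gundy inequality gives
\[
\|\mathcal M_u^*\|^2\leq C\delta_j\|N_j\|^2+C\int_{r_j}^u\|\mathcal M^*_{u'}\|^2du' .
\]
By Gr\"onwall's lemma, $\|\mathcal M^*_{r_{j+1}}\|\leq C\delta_j^{1/2}\|N_j\|$. Since $N_{j+1}\leq3\mathcal M^*_{r_{j+1}}$, induction yields $\|N_j\|\leq C_m4^{-j}|e_r|$. The supremum of $|e|+|a'-a|$ over $[r_j,r_{j+1}]$ thus has norm at most $C_m2^{-j}|e_r|$. Summing over $j$ proves the estimate and shows that $e_u\to0$ as $u\to r+1$.
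\end{proof}

We will use the following consequence, which we call \emph{parking at $y$}. Consider a controlled process up to time $r$ and an $\F_r$-measurable point $y\in L^k$. Apply Lemma~\ref{lem:couple} to couple it with the process that starts from $(y,0)$ at time $r$ and has $a=0$. Given $\F_r$, the extended process has law $\nu_{(r+1,y)}$ at time $r+1$. By~\eqref{eq:norm} and~\eqref{eq:unit},
\begin{equation}\label{eq:park}
J[r,r+1]\leq C\,\E\big(|q_r-y|^k+|p_r|^k\big)+CM\,\E\big(1+|r|+|y|+|Z_r|\big)^{1-\beta}.
\end{equation}

\begin{lemma}\label{lem:S}
Let $\zeta=(s,x)$ and $\zeta'=(t,y)$ with $t-s\geq2$. Put $v=(y-x)/(t-s)$ and $R=1+|\zeta|+|\zeta'|$. Then
\[
c(t-s)|v|^k\leq S(\zeta,\zeta')\leq C(t-s)|v|^k+CM(t-s)^\beta R^{1-\beta}.
\]
\end{lemma}

\begin{proof}
Every competitor satisfies $\E\int_s^tp_r\,dr=y-x$. The lower bound follows from~\eqref{eq:norm} and Jensen's inequality.

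For the upper bound, let $\varrho(r)=1+\min(r-s,t-1-r)$. Let $h$ be the convolution of $(\varrho-2)_+$ with a fixed smooth probability density supported in $[-\frac12,\frac12]$. Then $h$ vanishes near $s$ and $t-1$. On $[s,t-1]$ we have $|\dot h|+|\ddot h|\leq C$ and $\varrho/4\leq1+h\leq\varrho$.

Take $Z_s\sim\nu_\zeta$, and let $\xi$ be $\F_s$-measurable and independent of $Z_s$. With $\chi(u)=3u^2-2u^3$, define on $[s,t-1]$
\[
Q_r=x+\chi\Big(\frac{r-s}{t-1-s}\Big)(y-x)+h_r\xi,\qquad a_r=\ddot Q_r-2(p_r-\dot Q_r)-(q_r-Q_r).
\]
The pair $(Q,\dot Q)$ goes from $(x,0)$ to $(y,0)$, and $|\dot Q|+|\ddot Q|\leq C(1+|v|)$. The error $e=(q-Q,p-\dot Q)$ solves
\[
de^q=e^p\,dr,\qquad de^p=-(2e^p+e^q)\,dr+\sigma\,dW .
\]
The drift matrix has the single eigenvalue $-1$ and $\sigma$ is bounded. Hence $\E[|e_r|^m\,|\,\xi]\leq C_m$ for all $m$, uniformly in $r$. By~\eqref{eq:K}, $\E[K(r,q_r)\,|\,\xi]\leq CK(r,Q_r)$. Now~\eqref{eq:norm} and~\eqref{eq:pencil} give
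\[
J[s,t-1]\leq C(t-s)(1+|v|^k)+CM(t-s)^\beta R^{1-\beta}.
\]
We finish by parking at $y$. As $Z_{t-1}=(y,0)+e_{t-1}$, this costs at most $CMR^{1-\beta}$. It remains to note that $t-s\leq C(t-s)^\beta R^{1-\beta}$.
\end{proof}

\subsection{A shape theorem}

Let $\mathbb H=(0,\infty)\times\R^d$. By~\eqref{eq:sub} and Lemma~\ref{lem:S}, the function $\eta\mapsto\EE\,S(0,\eta)$ is nonnegative, subadditive and locally bounded on $[2,\infty)\times\R^d$. Fekete's lemma shows that, for $\eta\in\mathbb H$,
\[
\ell(\eta)=\lim_{n\to\infty}\frac1n\EE\,S(0,n\eta)
\]
exists and equals the corresponding infimum. Here and below, $n$ is real. The function $\ell$ is finite, subadditive and positively homogeneous, hence convex and continuous. We have $\ell(t,x)=t\Lb(x/t)$, and the bounds on $\Lb$ follow from Lemma~\ref{lem:S}.

\begin{proposition}\label{pr:shape}
Almost surely, $n^{-1}S(n\zeta,n\zeta')\to\ell(\zeta'-\zeta)$ as $n\to\infty$, locally uniformly on $\{(\zeta,\zeta'):\zeta'-\zeta\in\mathbb H\}$.
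\end{proposition}

\begin{proof}
\emph{Step 1: Fixed base point.} Let $\eta$ have time component at least $2$. By (A1), $S(0,m\eta)/m$ converges along the integers to a $\tau_\eta$-invariant limit $\ell^\eta(\omega)$ with mean $\ell(\eta)$. Fix $\zeta\in\R^{1+d}$ and a large integer $j$. For $m$ large,
\[
S(\zeta,\zeta+m\eta)\leq S(\zeta,j\eta)+S\big(j\eta,(m-j)\eta\big)+S\big((m-j)\eta,\zeta+m\eta\big).
\]
By Lemma~\ref{lem:S}, the first and last terms are $O(m^{1-\beta})$. Therefore $\ell^\eta\circ\tau_\zeta\leq\ell^\eta\circ\tau_{j\eta}=\ell^\eta$ almost surely. Both sides have the same mean, so they are equal. By ergodicity, $\ell^\eta=\ell(\eta)$.

\emph{Step 2: Good base points are dense.} For each rational $\eta\in\mathbb H$, choose an integer $j$ such that $j\eta$ has time component at least $2$. Egorov's theorem gives a Borel set $E_\eta$ of positive probability on which $S(0,m\eta)/m\to\ell(\eta)$ uniformly along the multiples $m$ of $j$. Apply (A2) to the indicators of these countably many sets. Almost surely, for every rational $\eta\in\mathbb H$ and every $w\in\R^{1+d}$, there are points $w_n\to w$ with $\tau_{nw_n}\omega\in E_\eta$ for large $n$. With $m=j\lfloor n/j\rfloor$, we obtain
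\begin{equation}\label{eq:good}
n^{-1}S(nw_n,nw_n+m\eta)\to\ell(\eta).
\end{equation}

\emph{Step 3: Conclusion.} Let $\zeta_n\to\zeta$ and $\zeta_n'\to\zeta'$ with $\zeta'-\zeta\in\mathbb H$. Put $e_0=(1,0)$ and let $\rho>0$ be small. Use~\eqref{eq:good} with $w=\zeta+\rho e_0$ and a rational $\eta$ within distance $\rho/2$ of $\zeta'-\zeta-2\rho e_0$. We have
\[
S(n\zeta_n,n\zeta'_n)\leq S(n\zeta_n,nw_n)+S(nw_n,nw_n+m\eta)+S(nw_n+m\eta,n\zeta'_n).
\]
For large $n$, the first and last terms have durations in $[\rho n/4,2\rho n]$ and speeds at most $4$. By Lemma~\ref{lem:S}, they are at most $C'\rho^\beta n$, where $C'$ depends only on $\omega,\zeta,\zeta'$. Thus
\[
\limsup_n n^{-1}S(n\zeta_n,n\zeta_n')\leq\ell(\eta)+2C'\rho^\beta .
\]
Next take $w=\zeta-\rho e_0$ and $\eta$ within distance $\rho/2$ of $\zeta'-\zeta+2\rho e_0$. Splitting $S(nw_n,nw_n+m\eta)$ at $n\zeta_n$ and $n\zeta_n'$ gives, in the same way,
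\[
\ell(\eta)\leq\liminf_n n^{-1}S(n\zeta_n,n\zeta_n')+2C'\rho^\beta .
\]
Let $\rho\to0$ and use the continuity of $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hom}}

Fix a medium in which Lemma~\ref{lem:K} and Proposition~\ref{pr:shape} hold and $V$ is sublinear. The main difficulty is the lower bound. The endpoint of a controlled process is random, whereas $S$ concerns prescribed endpoints, and conditioning on the endpoint would change the noise. We get around this by continuing the process to a distant target.

For a target $\zeta^*=(t^*,x^*)$, put $w(r,y)=S((r,y),\zeta^*)$. Let $[q]\in\mathbb Z^d$ denote the integer part of $q$.

\begin{lemma}\label{lem:DP}
For every controlled process on $[r,r']$ with $r+1\leq r'\leq t^*-3$,
\[
\E\,w(r,[q_r])\leq J[r,r']+\E\,w(r'+1,[q_{r'}])+C_\omega\,\E\,\mathcal R,
\]
where
\[
\mathcal R=\int_r^{r+1}L_\Phi(u,Z_u,a_u)\,du+|p_r|^k+|p_{r'}|^k+\Big(1+|r|+|r'|+\sup_{[r,r']}|q|\Big)^{1-\beta}.
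\]
\end{lemma}

\begin{proof}
By conditioning, we may assume that $[q_r]=x$ is deterministic. We build a competitor for $w(r,x)$.

Start from an independent point $Z_r'\sim\nu_{(r,x)}$ and couple it with $Z$ on $[r,r+1]$ by Lemma~\ref{lem:couple}. We have $\E|Z_r'-Z_r|^k\leq C(1+\E|p_r|^k)$, and $|p|^k+|a|^k\leq C(L_\Phi+K)$ by~\eqref{eq:norm}. Together with~\eqref{eq:unit}, this bounds the cost of the first step by $C_\omega\E\mathcal R$.

Next follow $Z$ until time $r'$, at cost at most $J[r,r']$. Then park at $y=[q_{r'}]$, at cost at most $C_\omega\E\mathcal R$ by~\eqref{eq:park}. Given $y$, the state at time $r'+1$ has law $\nu_{(r'+1,y)}$. For each of the countably many values of $y$, append a process that is optimal for $w(r'+1,y)$ up to an arbitrarily small error. The final law is $\nu_{\zeta^*}$.

The total cost is finite by Lemma~\ref{lem:S}. By~\eqref{eq:norm} and~\eqref{eq:unit}, the control of the resulting process is therefore in $L^k$, so this process is a valid competitor.
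\end{proof}

When the target is far away, $w$ is nearly affine.

\begin{lemma}\label{lem:affine}
Let $\Lb$ be differentiable at $v$, let $\lambda=\nabla\Lb(v)$, and let $T_0\geq1$ and $\delta>0$. There is $\Theta\geq2T_0$ such that, for $\zeta^*=n\Theta(1,v)$ and all large $n$,
\[
\big|w(r,y)-n\Theta\Lb(v)-r\Hb(\lambda)+\lambda\cdot y\big|\leq\delta n\big(1+|y/n|^k\big)\qquad\text{for }|r|\leq T_0n,\ y\in\R^d .
\]
\end{lemma}

\begin{proof}
Write $(r,y)=n(\rho,X)$ and $\ell_\Theta(\rho,X)=\ell(\Theta-\rho,\Theta v-X)$. The function $\ell$ is differentiable at $(1,v)$, with gradient $(-\Hb(\lambda),\lambda)$. By homogeneity,
\[
\ell_\Theta(\rho,X)=\Theta\Lb(v)+\rho\Hb(\lambda)-\lambda\cdot X+\Theta\,\varpi\big((\rho,X)/\Theta\big),
\]
where $\varpi(z)=o(|z|)$ at the origin. When the time component of $z$ lies in $[-\frac12,\frac12]$, $\varpi(z)$ is bounded by a multiple of $1+|z|^k$. On this strip, $|\varpi(z)|\leq\delta'|z|+C_{\delta'}|z|^k$ for every $\delta'>0$. The last term above is thus at most
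\[
\delta'(T_0+|X|)+C_{\delta'}\Theta^{1-k}(T_0+|X|)^k .
\]
This is at most $\frac\delta2(1+|X|^k)$ if we take $\delta'$ small and then $\Theta$ large.

It remains to compare $w(r,y)/n$ with $\ell_\Theta(\rho,X)$. Both are nonnegative. By Lemma~\ref{lem:S} and the bound on $\Lb$, both are at most
\[
C\Theta^{1-k}|X|^k+C'(1+|X|^{1-\beta}),
\]
where $C$ does not depend on $\Theta$, and $C'$ depends on $\omega$, $v$ and $\Theta$. Increase $\Theta$ so that $C\Theta^{1-k}\leq\delta/4$. The difference is then at most $\frac\delta2|X|^k$ for $|X|$ larger than some $X_0$. For $|X|\leq X_0$, it tends to zero uniformly by Proposition~\ref{pr:shape}.
\end{proof}

\begin{proposition}\label{pr:lower}
Let $n\to\infty$ along a sequence, with $s_n/n\to s$ and $t_n/n\to t>s$. Consider controlled processes on $[s_n,t_n]$ with deterministic initial points such that $q_{s_n}/n\to x$. For every bounded Lipschitz function $g$,
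\[
\liminf_n\Big\{\frac{J[s_n,t_n]}n+\E\,g\Big(\frac{q_{t_n}}n\Big)\Big\}\geq\inf_y\big\{g(y)+\ell(t-s,y-x)\big\}.
\]
No condition is imposed on the initial velocities.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $J[s_n,t_n]\leq Cn$. In this proof, $C$ may depend on this bound and on $s,t,x$. By~\eqref{eq:norm} and H\"older's inequality,
\begin{equation}\label{eq:apriori}
\E\int_{s_n}^{t_n}|p_r|^kdr\leq Cn,\qquad\E\sup_{[s_n,t_n]}|q|^k\leq Cn^k .
\end{equation}

\emph{Step 1: Choice of a grid.} Fix an integer $N\geq1$. The integral of $J[r,r+1]+\E|p_r|^k$ over $r\in[s_n,t_n-1]$ is at most $Cn$. For large $n$ and $0\leq i\leq N$, we can therefore choose deterministic times
\[
r_i\in s_n+\frac{t_n-s_n}{N+1}\Big[i,i+\frac12\Big]\quad\text{such that}\quad J[r_i,r_i+1]+\E|p_{r_i}|^k\leq CN .
\]
For $i<N$, put $\Delta_i=q_{r_{i+1}}-q_{r_i}$ and $G_i=\int_{r_i}^{r_{i+1}}L_\Phi(u,Z_u,a_u)\,du$.

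\emph{Step 2: A conditional inequality.} Let $\lambda$ be the gradient of $\Lb$ at a point of differentiability, and set
\[
Y_i^\lambda=\E\big[G_i-\lambda\cdot\Delta_i\,\big|\,\F_{r_i}\big]+(r_{i+1}-r_i)\Hb(\lambda).
\]
We claim that $\E(Y_i^\lambda)_-=o(n)$. Fix $\delta>0$, and take the target given by Lemma~\ref{lem:affine} with $T_0=|s|+|t|+1$. We may assume that the event $A=\{Y_i^\lambda<0\}\in\F_{r_i}$ has positive probability. Apply Lemma~\ref{lem:DP} on $[r_i,r_{i+1}]$ to the process conditioned on $A$, and multiply by $\Pp(A)$. Since $\mathcal R\geq0$,
\[
\E\Big[\mathbf 1_A\big(w(r_i,[q_{r_i}])-w(r_{i+1}+1,[q_{r_{i+1}}])-G_i\big)\Big]\leq C_\omega\E\mathcal R .
\]
By Step 1 and~\eqref{eq:apriori}, $\E\mathcal R=O(N+n^{1-\beta})$. Replace $w$ by its affine approximation and use~\eqref{eq:apriori} again. This gives $\E(Y^\lambda_i)_-\leq C\delta n+o(n)$. As $\delta$ is arbitrary, the claim follows.

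\emph{Step 3: Summation.} Let $\Xi$ be a finite set of such gradients, and put
\[
\ell_\Xi(\rho,X)=\max_{\lambda\in\Xi}\big\{\lambda\cdot X-\rho\Hb(\lambda)\big\},\qquad\bar\Delta=\sum_{i<N}\E[\Delta_i\,|\,\F_{r_i}].
\]
By the definition of $Y_i^\lambda$,
\[
\sum_{i<N}\E[G_i\,|\,\F_{r_i}]\geq\ell_\Xi(r_N-r_0,\bar\Delta)-\sum_{\lambda\in\Xi}\sum_{i<N}(Y_i^\lambda)_- .
\]
Since $L_\Phi\geq0$, we obtain $J[s_n,t_n]\geq\E\,\ell_\Xi(r_N-r_0,\bar\Delta)-o(n)$.

Let $\kappa=\min(k,2)$. The points $r_i$ cut $[s_n,t_n]$ into intervals of length at most $Cn/N$. By H\"older's inequality and~\eqref{eq:apriori}, the $\kappa$-th moments of the increments of $q$ over these intervals sum to at most $Cn^\kappa N^{1-\kappa}$. Applying (A4) to the martingale differences $\Delta_i-\E[\Delta_i\,|\,\F_{r_i}]$, we get
\[
\E\big|\bar\Delta-(q_{t_n}-q_{s_n})\big|\leq CnN^{1/\kappa-1}.
\]
The function $\ell_\Xi$ is Lipschitz and positively homogeneous. Letting $n\to\infty$ and then $N\to\infty$, we conclude that the limit inferior in the statement is at least
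\[
\inf_y\big\{g(y)+\ell_\Xi(t-s,y-x)\big\}.
\]

\emph{Step 4: Removal of $\Xi$.} Let $\Xi$ increase to the set of gradients of $\Lb$ at a countable dense set of points of differentiability. Gradients are locally bounded, so $\ell_\Xi(t-s,\cdot)$ increases to $\ell(t-s,\cdot)$. The convergence is locally uniform by Dini's theorem. The limit is coercive, so by convexity $\ell_\Xi(t-s,\cdot)$ is coercive for large $\Xi$. Since $g$ is bounded, the infima converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hom}]
Put $n=1/\varepsilon$, and let $(t_n,x_n)\to(t,x)$ with $t<T$. Consider a controlled process on $[nt_n,nT]$ starting from $(nx_n,p_n)$, and write $J=J[nt_n,nT]$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\E\int_{nt_n}^{nT}L\,dr=J+\E\,\Phi(nT,Z_{nT})-\Phi(nt_n,nx_n,p_n).
\end{equation}
The stochastic integral has mean zero by the bound on $\nabla_p\varphi$.

For the lower bound, the $p_n$ are arbitrary. For each $\delta>0$ we have $|V(q)|\leq\delta|q|+C_{\omega,\delta}$, and $\E|q_{nT}|\leq C(n+J)$ by~\eqref{eq:norm}. Since $\varphi\geq0$,
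\[
\E\int_{nt_n}^{nT}L\,dr+\varphi(nt_n,nx_n,p_n)\geq(1-C\delta)J-C\delta n-2C_{\omega,\delta}.
\]
Apply Proposition~\ref{pr:lower} to nearly optimal processes, and let $\delta\to0$. This proves~\eqref{eq:unifp}. If the $p_n$ are bounded, the term $\varepsilon\varphi$ is negligible, and $\liminf u^\varepsilon(t_n,x_n,p_n)\geq\bar u(t,x)$.

For the upper bound, let the $p_n$ be bounded and fix $y$. Park at $nx_n$ during the first unit of time, at cost $O(n^{1-\beta})$ by~\eqref{eq:park}. Then follow a nearly optimal process for $S((nt_n+1,nx_n),(nT,ny))$. By Proposition~\ref{pr:shape}, $J/n\to\ell(T-t,y-x)$. The final law is $\nu_{(nT,ny)}$, so the boundary terms in~\eqref{eq:ito} are $o(n)$ and $\E\,g(q_{nT}/n)\to g(y)$. Minimizing over $y$ gives $\limsup u^\varepsilon(t_n,x_n,p_n)\leq\bar u(t,x)$.

The sequences were arbitrary and $\bar u$ is continuous, so the convergence is locally uniform.
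\end{proof}

\subsection{Proof of Theorem~\ref{th:LDP}}\label{sec:pfLDP}

\emph{Step 1: Well-posedness.} The equation with $f=0$ has Lipschitz coefficients, and $\sigma^{-1}f$ is locally bounded. Girsanov's theorem gives a weak solution, unique in law, up to an explosion time. As $V$ is sublinear, $U=\Phi+(1+|q|^2)^{1/2}+C_\omega$ is nonnegative for $C_\omega$ large. Moreover,
\[
(\partial_t+\Lc)U\leq-\Psi+|p|\leq-\tfrac c2|p|^2+C .
\]
Stop the process when it leaves a ball. On bounded time intervals we obtain a bound on $\E\int|p|^2$, and hence on $\E\sup|q|$, that does not depend on the ball. By~\eqref{eq:unit} the same is true of $\E\int|f|^2$, and then of $\E\sup|p|^2$. So there is no explosion, and the solution is a controlled process with $k=2$ and $a=f$.

\emph{Step 2: The cost.} Let $u=\sigma^{-1}(a-f)$ and $L=|u|^2/2$. Since $(\partial_t+\Lc)\Phi=-\Psi-\frac12|\sigma^T\nabla_p\Phi|^2$, we have
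\[
L_\Phi=\tfrac12|u-\sigma^T\nabla_p\Phi|^2+\Psi .
\]
This field is stationary, and it satisfies the upper bound in~\eqref{eq:growth} with a multiple of $K$. It also satisfies $L_\Phi\geq c|p|^2-C$ and
\[
|a|^2\leq C\big(|u-\sigma^T\nabla_p\Phi|^2+|p|^2+K\big)\leq C(L_\Phi+K).
\]
Hence Assumption~\ref{as:cost} holds with $k=2$. We set $I=\Lb$.

\emph{Step 3: Variational formula.} For a bounded Borel function $G$ of the path on $[0,t]$,
\begin{equation}\label{eq:var}
-\log\E_z\,\e^{-G}=\inf\E\Big[\frac12\int_0^t|u_r|^2dr+G\Big],
\end{equation}
where the infimum runs over controlled processes from $z$. This formula is standard, and we recall the argument.

Given a controlled process, follow it until $\int|u|^2$ reaches $j$, and continue with~\eqref{eq:SDE}. By Girsanov's theorem and uniqueness in law, the resulting law has relative entropy at most $\frac12\E\int|u|^2$ with respect to $\Pp_z$. The Gibbs principle in (A5) and the limit $j\to\infty$ give one inequality in~\eqref{eq:var}.

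Conversely, let $\mathbb Q$ have density proportional to $\e^{-G}$ with respect to $\Pp_z$. By (A5), under $\mathbb Q$ the path solves the controlled equation with $a=f+\sigma u$, and the relative entropy equals $\frac12\E_{\mathbb Q}\int|u|^2$. The density is bounded, so $\E_{\mathbb Q}\int|a|^2<\infty$ by Step 1. This process attains the infimum.

\emph{Step 4: Conclusion.} With $T=1$, formula~\eqref{eq:var} reads
\begin{equation}\label{eq:laplace}
u^{1/t}(0,x,p)=-\frac1t\log\E_{(tx,p)}\,\e^{-tg(q_t/t)} .
\end{equation}
By Theorem~\ref{th:hom}, for every fixed $z$ and every bounded Lipschitz $g$,
\[
-\frac1t\log\E_z\,\e^{-tg(q_t/t)}\to\min(g+I).
\]
Taking $g=0$ shows that $\min I=0$. The level sets of $I$ are compact, so (A6) gives the LDP.\qed

\subsection{Proofs of Section~\ref{sec:app}}

\begin{proof}[Proof of Proposition~\ref{pr:GC}]
Let $U=V-F\cdot q$, let $\mu=\e^{-U-|p|^2/2}dq\,dp$, and let $\Pp_\mu=\int\Pp_z\,\mu(dz)$. This $\sigma$-finite measure on paths is invariant under the reversal $(q_s,p_s)\mapsto(q_{t-s},-p_{t-s})$. For $U=0$, this is the reversibility of the Ornstein--Uhlenbeck process. In general, by Girsanov's theorem, the density of $\Pp_\mu$ with respect to the case $U=0$ is
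\[
\exp\Big(-\frac{U(q_0)+U(q_t)}2-\frac1{2\gamma}\int_0^t\nabla U(q_s)\cdot dp_s-\frac1{4\gamma}\int_0^t|\nabla U(q_s)|^2ds\Big).
\]
This density is invariant under the reversal, because $\nabla U(q_s)$ has finite variation.

Fix $v$ and $\delta>0$. Let $A=\{|q|\leq1,\,|p|\leq1\}$ and $A_t=\{|q-tv|\leq\delta t\}\times\R^d$. By reversal, Theorem~\ref{th:LDP} and Fatou's lemma,
\begin{equation}\label{eq:pit}
\Pp_\mu(Z_0\in A_t,\,Z_t\in A)=\Pp_\mu(Z_0\in A,\,Z_t\in A_t)\geq\e^{-tI(v)-o(t)} .
\end{equation}
Since $V$ is sublinear, both $\mu(A_t)$ and $\int_{A_t}\e^{|p|^2/4}d\mu$ are at most $\exp(tF\cdot v+|F|\delta t+o(t))$.

\emph{Symmetry.} In Proposition~\ref{pr:langevin} we may take $\theta=1/2$, so that $\varphi=|p|^2/4$. Apply~\eqref{eq:unifp} and~\eqref{eq:laplace} with $g(y)=j\min(|y|,1)$. Uniformly in $(q,p)\in A_t$,
\[
\Pp_{(q,p)}(|q_t|\leq1)\leq\exp\Big(\frac{|p|^2}4-t\min_{|x-v|\leq\delta}\bar u(0,x)+o(t)\Big).
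\]
As $j\to\infty$, $\bar u(0,x)$ increases locally uniformly to $I(-x)$. Integrate over $A_t$, compare with~\eqref{eq:pit}, and let $j\to\infty$ and $\delta\to0$. We find $I(v)\geq I(-v)-F\cdot v$. Exchanging $v$ and $-v$ gives equality.

\emph{Lower bound.} We use a forward--backward decomposition in the manner of Lyons and Zheng~\cite{LZ}. The noise is a function of the path:
\[
\sqrt{2\gamma}\,W_t=p_t-p_0+\gamma(q_t-q_0)+\int_0^t\nabla U(q_s)\,ds .
\]
Let $\widehat W_t$ be the same function of the reversed path. Only the term $\gamma(q_t-q_0)$ changes sign, so $q_t-q_0=(W_t-\widehat W_t)/\sqrt{2\gamma}$. The Cauchy--Schwarz inequality and reversal give, for $\lambda\in\R^d$,
\[
\E_\mu\Big[\mathbf 1_{\{Z_0\in A,\,Z_t\in A_t\}}\,\e^{\lambda\cdot(q_t-q_0)}\Big]\leq\mu(A)^{1/2}\mu(A_t)^{1/2}\,\e^{t|\lambda|^2/\gamma}.
\]
Compare with~\eqref{eq:pit} and let $\delta\to0$. This yields $\lambda\cdot v-I(v)\leq|\lambda|^2/\gamma+F\cdot v/2$, and we choose $\lambda=\gamma v/2$.
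\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:mass}]
Start~\eqref{eq:mass} from the origin and put $X=q+mp$, so that $dX_t=b(t,q_t)\,dt+\sqrt2\,dW_t$. Let $d\pi=-\pi\,dt/m+\sqrt2\,dW/m$ with $\pi_0=0$. Then $|p-\pi|\leq\sup|b|$. Hence $mp_t$ has Gaussian tails uniformly in $t$, and $X_t/t$ satisfies the same LDP as $q_t/t$. Since $|X_t-\sqrt2W_t|\leq Ct$, Varadhan's lemma gives
\[
\frac1t\log\E\,\e^{\lambda\cdot X_t}\to\Lambda_m(\lambda)=\sup_v\{\lambda\cdot v-I_m(v)\},\qquad\big|\Lambda_m(\lambda)-|\lambda|^2\big|\leq C|\lambda| .
\]

Let $u_s=(b(s,X_s)-b(s,q_s))/\sqrt2$. This process is bounded, and $|u|^2\leq Cm^2(1+|\pi|^2)$. Let $\mathcal E$ be the stochastic exponential of $\int u\cdot dW$ at time $t$. Under the measure $\mathcal E\,d\Pp$, the process $X$ follows the overdamped dynamics. By It\^o's formula,
\[
\exp\Big(\frac{\theta m}2|\pi_t|^2+\theta(1-\theta)\int_0^t|\pi_s|^2ds-\frac{\theta d}{m}\,t\Big)
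\]
is a supermartingale. Thus $\E\exp(\frac\theta2\int_0^t|\pi|^2)\leq\e^{\theta dt/m}$ for $0\leq\theta\leq\frac12$. We take $\theta$ of order $m$. For $m$ small and $|\rho|\leq m^{-1/2}$, the Cauchy--Schwarz inequality gives
\[
\E\,\mathcal E^\rho\leq\Big(\E\exp\Big((2\rho^2-\rho)\int_0^t|u_s|^2ds\Big)\Big)^{1/2}\leq\e^{Ct}.
\]

Let $\Lambda_0^+$ and $\Lambda_0^-$ be the upper and lower limits of $t^{-1}\log\E\,\e^{\lambda\cdot x_t}$. Apply H\"older's inequality in both directions, with exponents $r=(1-\sqrt m)^{-1}$ and $m^{-1/2}$. We obtain
\[
r\Lambda_m(\lambda/r)-C\sqrt m\leq\Lambda_0^-(\lambda)\leq\Lambda_0^+(\lambda)\leq\Lambda_m(r\lambda)/r+C\sqrt m .
\]
By convexity and the bound on $\Lambda_m$, its subgradients at $\lambda$ are at most $C(1+|\lambda|)$. Therefore
\[
|\Lambda_0^\pm(\lambda)-\Lambda_m(\lambda)|\leq C\sqrt m\,(1+|\lambda|^2).
\]
Letting $m\to0$ along a sequence shows that $\Lambda_0^+=\Lambda_0^-$ almost surely, and that this function is deterministic. Finally, $I_m$ is the Legendre transform of $\Lambda_m$, because it is finite and convex. In the transforms defining $I_m(v)$ and $I_0(v)$, only $|\lambda|\leq C(1+|v|)$ matters. The estimate follows.
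\end{proof}

\appendix
\section{Classical tools}\label{sec:tools}

\begin{itemize}
\item[(A1)] \emph{Kingman's theorem}~\cite{Kr}. Let $\vartheta$ preserve $\PP$, and let $X_m\geq0$ be integrable with $X_{m+j}\leq X_m+X_j\circ\vartheta^m$. Then $X_m/m$ converges almost surely and in $L^1$ to a $\vartheta$-invariant limit with mean $\inf_m\EE X_m/m$.

\item[(A2)] \emph{Multiparameter ergodic theorem}~\cite{Kr,JKO}. Consider a measurable, measure preserving, ergodic action of $\R^j$, and let $X\in L^1(\PP)$. Almost surely, for every bounded box $Q$, the average of $w\mapsto X(\tau_{nw}\omega)$ over $Q$ tends to $\EE X$ as $n\to\infty$. The supremum $X^*$ of the averages of $|X(\tau_w\omega)|$ over centred cubes satisfies $\PP(X^*>x)\leq C\EE|X|/x$.

\item[(A3)] \emph{Measurability of infima}~\cite[Proposition~7.47]{BS}. The infimum of a Borel function over the sections of a Borel subset of a product of standard Borel spaces is universally measurable. We apply this to pairs formed by $\omega$ and the law of $(Z,W,\int a)$ on continuous paths. The constraints and the cost that define $S$ are Borel in this pair.

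\item[(A4)] \emph{The von Bahr--Esseen inequality}~\cite{vBE}. For $1\leq\kappa\leq2$ and martingale differences $X_i$ in $\R^d$, $\E|\sum_iX_i|^\kappa\leq C\sum_i\E|X_i|^\kappa$.

\item[(A5)] \emph{Entropy}~\cite{DE,Le}. For bounded $G$, $-\log\E\,\e^{-G}$ is the minimum over $\mathbb Q$ of $\E_{\mathbb Q}G$ plus the relative entropy of $\mathbb Q$ with respect to $\Pp$. It is attained at $d\mathbb Q\propto\e^{-G}d\Pp$. Suppose that $\Pp$ is the unique law of a diffusion, and that $\mathbb Q$ has the same initial law and finite relative entropy. Then $\mathbb Q$ is obtained by adding a drift $\sigma u$, with $u$ progressively measurable, and its relative entropy is $\frac12\E_{\mathbb Q}\int|u|^2$.

\item[(A6)] \emph{Laplace principle}~\cite[Theorem~1.2.3 and Corollary~1.2.5]{DE}. Let $I\geq0$ have compact level sets. If $-t^{-1}\log\E\,\e^{-tg(Y_t)}\to\inf(g+I)$ for all bounded Lipschitz $g$, then $(Y_t)$ satisfies the LDP with rate function $I$.
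\end{itemize}

\end{document}
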